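\documentclass{amsart}
\usepackage{amssymb}

\title[Covariant Dimension of Linear Algebraic Groups]{Homogeneous Compressions and the Covariant Dimension of Linear Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{remarks}[subsection]{Remarks}

\newcommand{\op}{\operatorname}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\OOO}{\mathcal O}
\newcommand{\XXX}{\mathcal X}
\newcommand{\pp}{\mathfrak p}
\newcommand{\GL}{\op{GL}}
\newcommand{\PGL}{\op{PGL}}
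\newcommand{\Aut}{\op{Aut}}
\newcommand{\Lie}{\op{Lie}}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\chr}{\op{char}}
\newcommand{\cdim}{\op{covdim}}
\newcommand{\edim}{\op{edim}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Kraft, L\"otscher and Schwarz proved that the covariant dimension of a non-trivial finite group equals its essential dimension exactly when the center is non-trivial. We extend their theorem to all linear algebraic groups $G$ over all fields of characteristic zero. Over $\CC$ the two dimensions agree if and only if every $G$-torsor has a non-trivial automorphism of finite order. We also find the largest dimension of a torus acting on a minimal compression, and deduce a formula for the essential dimension of $G\times A$ with $A$ finite diagonalizable. In characteristic $p$ the criterion holds for group schemes whose generic inner form has no unipotent subgroups, which includes L\"otscher's theorem, and for reductive groups when $p$ is very good. Without a hypothesis, each of the two implications fails for every $p$.
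\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. By an {\it algebraic group\/} we mean an affine group scheme $G$ of finite type over $k$. Subgroups and stabilizers are scheme-theoretic, and varieties are geometrically integral. A $G$-variety is {\it generically free\/} if its generic point has trivial stabilizer. An equivariant morphism $\phi\colon V\to W$ of finite dimensional $G$-modules, i.e., a {\it covariant}, is called generically free if $\overline{\phi(V)}$ is. We put
$$
\cdim G:=\min_\phi\ \dim\overline{\phi(V)}-\dim G,
$$
the minimum being taken over all $V$, $W$ and all generically free covariants. Allowing rational maps $\phi$ gives the {\it essential dimension\/} $\edim G$. It is also the least $d$ such that every $G$-torsor over an extension field of $k$ descends to a subfield of transcendence degree at most $d$ \cite[\S3]{Me13}. As for finite groups \cite{Re04,KS07}, one has $\edim G\le\cdim G\le\edim G+1$ (see Lemma~\ref{cone.lem}), and the problem is to decide which value occurs.

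For a non-trivial finite group and $k=\CC$, the answer of \cite[Theorem~3.1]{KLS09} is that $\cdim G=\edim G$ if and only if $Z(G)\neq 1$. L\"otscher \cite{Lo10a} extended this to any field, provided that $G$ has no non-trivial normal $p$-subgroup when $\chr k=p>0$. Here $Z(G)$ is replaced by the {\it $k$-center}, consisting of the central elements $g$ for which $k$ contains a root of unity of the same order as $g$. See also his thesis \cite{Lo10b}, where the method of \cite{KLS09} is set up for algebraic groups.

In positive dimension the center no longer decides the question. The group $\PGL_2(\CC)$ has trivial center and essential dimension $2$. But the covariant $(u,v)\mapsto(u,[u,v])$ of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is generically free with $5$-dimensional image, so $\cdim\PGL_2=2$.

To find the right invariant, recall that the center of a finite group $G$ is the automorphism group of a connected $G$-torsor. In general, the automorphisms of a $G$-torsor $T$ over a field $K\supset k$ form a $K$-group $\Aut T$, an inner form of $G$. For a prime $\ell$, let $r_\ell(G)$ be the largest $r$ such that $\mu_\ell^r$ embeds in $\Aut T$ for {\it every\/} $G$-torsor $T$ over every infinite field $K\supset k$. Put
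$$
r(G):=\max_\ell r_\ell(G).
$$
If $G\subset\GL_n$, then $r(G)\le n$. We call $G$ {\it semi-faithful\/} if for {\it some\/} torsor $T$ over an infinite field $K$ the group $\Aut T$ has no non-trivial unipotent $K$-subgroup. For a finite group, $r(G)$ is the rank of the $k$-center and semi-faithfulness is L\"otscher's hypothesis (Remarks~\ref{finite.rem}). Our main result is the following (Theorem~\ref{main.thm}).

\begin{thm*}
Let $G$ be a non-trivial algebraic group. Assume that $\chr k=0$, or that $G$ is semi-faithful, or that $G$ is connected reductive and $\chr k$ is very good for $G$. Then
$$
\cdim G=\begin{cases}\edim G&\text{if }r(G)>0,\\ \edim G+1&\text{if }r(G)=0.\end{cases}
$$
\end{thm*}

In the first two cases we prove more: $r(G)$ is the largest dimension of a split torus acting faithfully, and commuting with $G$, on a minimal compression (Theorem~\ref{torus.thm}). Section~\ref{products.section} applies this to subgroups and products. In section~\ref{examples.section} we evaluate the criterion for many complex reductive groups. For instance, $\cdim G=\edim G+1$ for the adjoint groups of types $F_4$, $E_6$, $E_7$, $E_8$, while for a prime $n$ the equality $\cdim\PGL_n=\edim\PGL_n$ is equivalent to the cyclicity of division algebras of degree $n$. One would like to have the theorem for all groups over all fields. Section~\ref{wild.section} shows that this is false in both directions, and false already for finite groups.

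The proof in \cite{KLS09} replaces the components of a covariant by their leading terms. For connected groups this can destroy generic freeness. We instead pass to the leading terms of {\it all\/} functions on the image, and show that the generic stabilizer of the resulting variety is always unipotent (Lemma~\ref{degen.lem}). The degeneration itself is the familiar Rees construction, as in \cite{Po86}. We apply it to torsors twisted by $\mu_\ell^r$, modelled on the loop torsors used in \cite{GR09}. Unipotent subgroups appear as a similar obstruction in \cite[Theorem~7.2]{RY00}, and related specialization arguments are found in \cite{RS22}.

\section{Compressions and torsors}

A generically free $G$-variety $X$ has a $G$-stable dense affine open subset $X^\circ$ which is a $G$-torsor over an affine variety $B$ \cite[Theorem~4.7]{BF03}. We write $K_X:=k(B)$, and $T_X$ for the generic fiber, a torsor over $K_X$. We call $X$ a {\it compression\/} if there is a dominant equivariant rational map from a $G$-module to $X$. Then $\dim X\ge\edim G+\dim G$, and $X$ is {\it minimal\/} if equality holds. All torus actions on $G$-varieties are understood to commute with $G$.

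Let $T$ be a torsor over $K$ and let ${}^TZ$ be the twist of a $G$-variety $Z$ by $T$. The $K$-points of ${}^TZ$ are the equivariant morphisms $T\to Z$, and $\Aut T$ acts on ${}^TZ$. In particular, an equivariant rational map $\psi\colon X\dto Z$ is a $K_X$-point of ${}^{T_X}Z$. The generic point $\eta$ of $X$ trivializes $T_X$ over $k(X)$, and so:
\begin{equation}\label{stab.eq}
\parbox{0.82\textwidth}{\it The stabilizer of $\psi$ in $\Aut T_X$ is a $K_X$-subgroup which, over $k(X)$, becomes the stabilizer of $\psi(\eta)$ in $G$.}
\end{equation}
The first lemma collects standard consequences of versality.

\begin{lem}\label{versal.lem}
Let $X$ be a compression.
\be
\item Every torsor over an infinite field maps equivariantly to every $G$-stable dense open subset of $X$.
\item If $\mu_\ell^r$ embeds in $\Aut T_X$, then $r\le r_\ell(G)$.
\item If $G$ is semi-faithful, then $\Aut T_X$ has no non-trivial unipotent subgroup.
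\item If $X$ is minimal and $Y$ is a compression with $K_Y$ infinite, then there is a dominant equivariant rational map $Y\dto X$.
\ee
\end{lem}

\begin{proof}
Let $V$ be a module dominating $X$. Its twists are vector spaces, so over an infinite field their rational points are dense. This gives (1). Hence every torsor over an infinite field is a fiber of $X^\circ\to B$, however much we shrink $B$. After shrinking $B$, an embedding of $\mu_\ell^r$ in $\Aut T_X$ extends to an embedding in the $B$-group $\Aut(X^\circ/B)$. Likewise a non-trivial unipotent subgroup extends to a subgroup with non-trivial unipotent fibers. This proves (2) and (3). In (4), part (1) gives a map $Y\dto X^\circ$. The closure of its image is a compression, so it is all of $X^\circ$ by minimality.
\end{proof}

\begin{remarks}\label{finite.rem}
\be
\item By the lemma, $r_\ell(G)$ and semi-faithfulness can be read off from the single group $\Aut T_V$, where $V$ is a generically free module with $K_V$ infinite. For $k=\CC$ it follows that $r(G)>0$ if and only if every torsor has a non-trivial automorphism of finite order.
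\item Let $G$ be a finite constant group. The subgroups of $\Aut T_V$ correspond to the normal subgroups of $G$, with $\op{Gal}(k(V)/K_V)=G$ acting by conjugation. So $G$ is semi-faithful if and only if $\chr k=0$ or $G$ has no non-trivial normal $p$-subgroup, $p=\chr k$. Since $k$ is algebraically closed in $k(V)$, the diagonalizable subgroups of $\Aut T_V$ are the subgroups of the $k$-center. Hence $r(G)$ is the rank of the $k$-center.
\item In positive characteristic every linearly reductive group scheme is semi-faithful, as the trivial torsor shows.
\ee
\end{remarks}

A torus action on a compression can be used in two ways: to clear denominators, or to pass to a quotient. Both ideas come from \cite[\S3]{KLS09}.

\begin{lem}\label{cone.lem}
If $\Gm$ acts non-trivially on an affine compression $X$, then $\cdim G\le\dim X-\dim G$. In particular, $\cdim G\le\edim G+1$ for every $G$.
\end{lem}

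\begin{proof}
The algebra $k[X]$ is graded by $G$-submodules. Reversing the grading if necessary, we find $h\ne0$ homogeneous of positive degree. If the $f_i$ are homogeneous generators and $N$ is large, then $h$ and the $h^Nf_i$ lie in a finite dimensional graded $G$-submodule $M\subset k[X]_{>0}$. Thus $X$ maps birationally onto a closed $G\times\Gm$-stable subvariety $X'$ of $W:=M^*=\bigoplus_{n>0}W_n$, where $\Gm$ acts on $W_n$ with weight $n$.

Let $\psi=\sum\psi_n\colon V\dto X'$ be dominant and equivariant. The polynomials $f$ for which $f\psi$ is regular form a non-zero $G$-stable principal ideal of $k[V]$. A generator $f$ spans the space of elements of least degree in this ideal, so it is a semi-invariant. Let $k_\chi$ be the one-dimensional module for which $sf(v)$ is an invariant function of $(v,s)\in V\oplus k_\chi$. Then
$$
\phi(v,s):=\sum_{n>0}(sf(v))^n\psi_n(v)
$$
is a regular covariant whose image is dense in $X'$. For the last claim use $X^\circ\times\Aff^1$ with $X$ minimal.
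\end{proof}

\begin{lem}\label{quotient.lem}
If a split torus $S$ acts faithfully on an affine compression $X$, then
$$
\edim G\le\dim X-\dim G-\dim S+r(G).
$$
\end{lem}

\begin{proof}
The weights of $S$ in the domain $k[X]$ generate the character group, so $S$ acts generically freely. Put $K:=K_X$, and let $\Sigma\subset\Aut T_X\times S_K$ be the stabilizer of the $K$-point of ${}^{T_X}X$ given by the identity of $X$. As in (\ref{stab.eq}), $\Sigma$ is a form of the generic stabilizer of $G\times S$. It therefore meets both factors trivially and is isomorphic to each of its two projections. Its projection to $S_K$ is $N_K$ for a subgroup $N\subset S$. Thus $N_K$ embeds in $\Aut T_X$.

By the theory of elementary divisors, $S=S'\times S''$ with $N\subset S'\simeq\Gm^n$ and $N\supset\mu_\ell^n$ for some $n\geq 0$ and some prime $\ell$. Lemma~\ref{versal.lem}(2) gives $n\le r(G)$. Since $N\cap S''=1$, the group $G\times S''$ acts generically freely on $X$. Take an open subset of $X$ which is a $G\times S''$-torsor. Its quotient by $S''$ is a compression for $G$ of dimension $\dim X-\dim S+n$.
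\end{proof}

\section{Homogeneous compressions}

The next lemma takes the place of \cite[Lemma~2.2]{KLS09}. It needs no assumption on $G$ or $k$.

\begin{lem}\label{degen.lem}
Let $H\supset G$ be an algebraic group, $Y$ an affine $H\times\Gm$-variety, and $X$ an affine $H$-variety on which $G$ acts generically freely. Let $\psi\colon Y\dto X$ be dominant and $H$-equivariant. Then there are an affine $H\times\Gm$-variety $X_0$ and a dominant $H\times\Gm$-equivariant rational map $\psi_0\colon Y\dto X_0$ such that:
\be
\item $\dim X_0=\dim X$.
\item For $0\ne f\in k[X]$, the first non-zero coefficient of $f(\psi(ty))\in k(Y)((t))$ lies in the subfield $k(X_0)\subset k(Y)$.
\item The stabilizer in $G$ of the generic point of $X_0$ is unipotent.
\ee
\end{lem}

\begin{proof}
Let $\tilde H:=H\times\Gm$ act on $Y\times\Aff^1$ by $(h,s)(y,t):=(hsy,s^{-1}t)$, and on $X\times\Gm$ by $(h,s)(x,t):=(hx,s^{-1}t)$. The rational map
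$$
\Psi\colon Y\times\Aff^1\dto X\times\Gm,\qquad(y,t)\mapsto(\psi(ty),t)
$$
is dominant and $\tilde H$-equivariant. Use it to embed $E:=k(X)(t)$ in $k(Y)(t)$. Let $\nu$ be the $t$-adic valuation of $k(Y)(t)$, and let $\OOO\subset E$ be the valuation ring of $\nu|_E$. It has uniformizer $t$, and its residue field $\kappa$ is a subfield of $k(Y)$.

\smallskip\noindent
{\bf Claim 1:} {\it The ring $\OOO$ is a localization of a finitely generated $k$-algebra, and $\kappa$ has transcendence degree $\dim X$ over $k$.}
\par\smallskip
The transcendence degree of the residue extension $k(Y)/\kappa$ is at most that of $k(Y)(t)/E$, which is $\dim Y-\dim X$. So $\OOO$ contains $\dim X$ elements with algebraically independent residues. Choose a normal finitely generated subalgebra $A_1\subset\OOO$ with fraction field $E$ which contains these elements and $t$. As $\dim A_1=\dim X+1$, the prime $A_1\cap t\OOO$ has height one. The localization at this prime is a discrete valuation ring of $E$ dominated by $\OOO$, hence equal to $\OOO$. This proves Claim~1.

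\smallskip\noindent
{\bf Claim 2:} {\it There is a finitely generated $\tilde H$-stable $k[t]$-subalgebra $A$ of $k[X][t^{\pm1}]$, contained in $\OOO$, such that $A[t^{-1}]=k[X][t^{\pm1}]$ and $A_\pp=\OOO$, where $\pp:=A\cap t\OOO$.}
\par\smallskip
Let $Y'\subset Y$ be an $H$-stable dense open subset on which $\psi$ is defined. Let $U\subset Y\times\Aff^1$ be the complement of the closure of $\{(y,t)\mid t\ne0,\ ty\notin Y'\}$. Then $U$ is $\tilde H$-stable and $\Psi$ is defined on $U':=U\cap\{t\neq0\}$. For dimension reasons $U_0:=U\cap\{t=0\}$ is a dense open subset of $Y$. Since $t$ generates a prime ideal of $k[Y][t]$, a function $f\in k[U']$ is regular on $U$ if and only if $\nu(f)\ge0$. Hence
$$
R:=k[X][t^{\pm1}]\cap\OOO=k[X][t^{\pm1}]\cap k[U]
$$
is an intersection of two $\tilde H$-submodules of $k[U']$. In particular, $R$ is the directed union of its finitely generated $\tilde H$-stable subalgebras. Now $R[t^{-1}]=k[X][t^{\pm1}]$, and every element of $\OOO$ is of the form $a/b$ with $a,b\in R$ and $\nu(b)=0$. So if $A$ is a large enough member of this union, then $A[t^{-1}]=k[X][t^{\pm1}]$ and $A_1\subset A_\pp$. The latter implies $A_\pp=\OOO$, proving Claim~2.

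\smallskip
Put $\XXX:=\Spec A$ and $X_0:=\Spec A/\pp$. The ideal $\pp$ is the kernel of the equivariant homomorphism $A\to k[U]\to k[U_0]$. Thus $X_0$ is an $\tilde H$-variety with function field $\kappa$, and we get a dominant equivariant morphism $\psi_0\colon U_0\to X_0$. Claim~1 gives (1). The coefficient in (2) is the residue of $t^{-\nu(f)}f\in\OOO$, so (2) holds as well.

It remains to prove (3). The $G$-invariant morphism $t\colon\XXX\to\Aff^1$ is flat. The local ring of its fiber at $\pp$ is the field $\kappa\subset k(Y)$, which is separable over $k$. Hence $\pp$ lies in the smooth locus $\XXX'$ of $t$, a $G$-stable open subset. Let $\Omega$ be an algebraic closure of $\kappa$ and let $x\in\XXX'(\Omega)$ be the corresponding point over $\pp$.

Suppose that the stabilizer of $x$ is not unipotent. Over an algebraically closed field, an affine algebraic group which is not unipotent contains $\mu_\ell$ for some prime $\ell$, possibly the characteristic \cite[XVII, Th\'eor\`eme~4.6.1]{SGA3}. So $x$ is fixed by a subgroup $D\simeq\mu_\ell$ of $G_\Omega$. As $D$ is linearly reductive, its fixed point scheme $F\subset\XXX'_\Omega$ is smooth, with tangent space $(T_x\XXX'_\Omega)^D$ at $x$ \cite[Proposition~A.8.10]{CGP15}. The linear form $d_xt$ is non-zero and $D$-invariant, so it is non-zero on this subspace. Therefore $t$ does not vanish at the generic point $x'$ of the component of $F$ through $x$.

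The image of $x'$ in $\XXX$ is a prime of $A$ which is contained in $\pp$ and does not contain $t$. Since $A_\pp$ is a discrete valuation ring, this prime is zero. Thus the generic point of $\XXX$ has a non-trivial stabilizer in $G$. This is impossible, because $\XXX$ contains $X\times\Gm$ as a $G$-stable open subset.
\end{proof}

\begin{cor}\label{degen.cor}
In Lemma~\ref{degen.lem}, assume that $G$ is semi-faithful and that $Y$ is a compression for $G$. Then $X_0$ is a compression for $G$.
\end{cor}

\begin{proof}
By (\ref{stab.eq}) the stabilizer of $\psi_0$ is a unipotent subgroup of $\Aut T_Y$. It is trivial by Lemma~\ref{versal.lem}(3), so $X_0$ is generically free.
\end{proof}

In characteristic zero we can reduce to semi-faithful groups. Call a subgroup $L\subset G$ {\it full\/} if $H^1(K,L)\to H^1(K,G)$ is bijective for all fields $K\supset k$ and $r_\ell(L)=r_\ell(G)$ for all $\ell$. Then $\edim L=\edim G$. In the next lemma reductive groups need not be connected.

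\begin{lem}\label{full.lem}
Let $\chr k=0$.
\be
\item Write $G=U\rtimes L$ with $U$ unipotent and $L$ reductive \cite{Mo56}. Then $L$ is full.
\item If $G$ is reductive and not semi-faithful, then $r(G)>0$ and $G$ has a full subgroup of smaller dimension.
\ee
Consequently, every $G$ has a full subgroup which is reductive and semi-faithful.
\end{lem}

\begin{proof}
(1) All twisted forms of $U$ have trivial $H^1$, so $H^1(K,G)\to H^1(K,L)$ is injective. Hence its section $H^1(K,L)\to H^1(K,G)$ is bijective. The $G$-torsor induced by an $L$-torsor $T$ has automorphism group ${}^TU\rtimes\Aut T$. This group contains $\mu_\ell^r$ if and only if $\Aut T$ does.

(2) Let $V$ be a generically free module. The reductive group $(\Aut T_V)^0$ has a non-trivial unipotent subgroup. By the Jacobson--Morozov theorem it contains a non-central $\Gm$. So $r(G)>0$, and $(\Aut T_V)^0$ has a proper parabolic subgroup defined over $K_V$. The latter is an equivariant rational map from $V$ to the scheme of proper parabolic subgroups of $G^0$. Let $z$ be its value at a $k$-point and let $P\subset G$ be the stabilizer of $z$. The connected component $Z$ of $z$ is the $G^0$-orbit of $z$. It contains the image of $V$, so it is $G$-stable. Thus $Z=G/P$ is projective and $\dim P<\dim G$.

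Let $T$ be any $G$-torsor over a field $K\supset k$. By Lemma~\ref{versal.lem}(1) the set ${}^TZ(K)$ is not empty. It is a single orbit of $(\Aut T)(K)$, because parabolic $K$-subgroups which are geometrically conjugate are conjugate over $K$ \cite[Theorem~20.9]{Bo91}. These orbits form the fiber of $H^1(K,P)\to H^1(K,G)$ over $T$, so this map is bijective. The automorphism group of the $P$-torsor corresponding to $T$ is the stabilizer of a $K$-point of ${}^TZ$. To see that $P$ is full it now suffices to show that every subgroup $D\simeq\mu_\ell^r$ of $\Aut T$ fixes such a point.

Embed $D$ in $S:=(\Gm^r)_K$. Then $(T\times S)/D\to S/D$ is a $G$-torsor. As we just saw, its generic fiber maps equivariantly to $Z$. This gives a $D$-equivariant rational map $\Aff^r_K\dto{}^TZ$, where $D$ acts diagonally on $\Aff^r_K$. We conclude as Koll\'ar and Szab\'o do in \cite[Appendix]{RY00}. Since ${}^TZ$ is projective, the map restricts to an equivariant rational map on a coordinate hyperplane. After $r$ such steps we arrive at a $K$-point fixed by $D$.

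The last assertion follows from (1) and (2) by induction on the dimension.
\end{proof}

\begin{thm}\label{torus.thm}
Assume that $\chr k=0$ or that $G$ is semi-faithful. Then $r(G)$ is the largest dimension of a split torus which acts faithfully on some minimal affine compression.
\end{thm}

\begin{proof}
By Lemma~\ref{quotient.lem} such a torus has dimension at most $r:=r(G)$. We have to attain this bound. Choose $\ell$ with $r_\ell(G)=r$, and put $D:=\mu_\ell^r\subset S:=\Gm^r$.

(a) Suppose that $G$ is semi-faithful. Let $V$ be a generically free module with $K_V$ infinite; adding a trivial summand ensures this. Then $D$ embeds in $\Aut T_V$. After shrinking $B$, the group $D$ acts on the torsor $V^\circ\to B$ by automorphisms over $B$, faithfully on each fiber. Define
$$
Y:=(V^\circ\times S)/D,\qquad\text{where }d(v,s):=(dv,d^{-1}s).
$$
This is a $G$-torsor over $B\times S/D$ dominated by $V\oplus k^r$, so it is an affine compression. The torus $S$ acts on $Y$ through the second factor. Since $[v,ds]=[dv,s]$, its subgroup $D$ acts through an embedding $D\hookrightarrow\Aut T_Y$.

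By Lemma~\ref{versal.lem}(4) there is a dominant $G$-equivariant map from $Y$ to a minimal affine compression. Apply Lemma~\ref{degen.lem} and Corollary~\ref{degen.cor} once for each factor of $S$, taking $H=G\times\Gm^i$ for $i=0,\dots,r-1$. We obtain a minimal affine compression $X$ with an action of $S$, and a dominant $G\times S$-equivariant map $\psi\colon Y\dto X$. Let $N$ be the kernel of the action of $S$ on $X$. Then $N\cap D$ lies in the stabilizer of $\psi$ in $\Aut T_Y$, which is trivial by (\ref{stab.eq}). As $D$ is the $\ell$-torsion of $S$, it follows that $N$ is finite. So $S/N$ is a split torus of dimension $r$ acting faithfully on $X$.

(b) Suppose that $\chr k=0$. Let $L\subset G$ be full, reductive and semi-faithful. By (a), $S$ acts faithfully on a minimal affine compression $X$ for $L$. Then $S$ acts faithfully on the affine $G$-scheme $X':=G\times^LX$, and we only need to show that $X'$ is a minimal compression. It is reduced, and its dense open subset $G\times^LX^\circ$ is a $G$-torsor over a variety $B$ of dimension $\edim L=\edim G$.

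Let $V$ be a generically free $G$-module. The torsor $T_V$ is induced by an $L$-torsor, which maps to $X^\circ$ by Lemma~\ref{versal.lem}(1). This gives a $G$-equivariant map $V\dto G\times^LX^\circ$. The closure of its image is a compression and is the preimage of a closed subset of $B$. This subset has dimension at least $\edim G$, so it is $B$. Hence $V$ dominates $X'$, as required.
\end{proof}

\section{The relation between the two dimensions}

Recall that a prime is {\it very good\/} for a connected reductive group if, for each simple factor, it divides no coefficient of the highest root and, in type $A_n$, does not divide $n+1$.

\begin{thm}\label{main.thm}
Let $G$ be a non-trivial algebraic group satisfying one of the following conditions:
\be
\item[(a)] $G$ is semi-faithful;
\item[(b)] $\chr k=0$;
\item[(c)] $G$ is connected reductive and $p=\chr k$ is very good for $G$.
\ee
Then $\cdim G=\edim G$ if $r(G)>0$, and $\cdim G=\edim G+1$ if $r(G)=0$.
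\end{thm}

By Lemma~\ref{cone.lem} we have to show that $\cdim G=\edim G$ is equivalent to $r(G)>0$. Propositions~\ref{if.prop} and~\ref{onlyif.prop} do this in cases (a) and (b). Proposition~\ref{good.prop} reduces (c) to (a).

\begin{prop}\label{if.prop}
In cases {\rm(a)} and {\rm(b)}, if $r(G)>0$, then $\cdim G=\edim G$.
\end{prop}

\begin{proof}
By Theorem~\ref{torus.thm}, $\Gm$ acts non-trivially on a minimal affine compression. Now use Lemma~\ref{cone.lem}.
\end{proof}

\begin{prop}\label{onlyif.prop}
In cases {\rm(a)} and {\rm(b)}, if $G\ne1$ and $r(G)=0$, then $\cdim G>\edim G$.
\end{prop}

\begin{proof}
Let $\phi\colon V\to W$ be a generically free covariant and put $X:=\overline{\phi(V)}$. Then $V$ is generically free, too. We must show that $\dim X-\dim G>\edim G$.

(a) Apply Lemma~\ref{degen.lem} to $\phi\colon V\to X$, with $H=G$ and $\Gm$ acting on $V$ by scalars. By Corollary~\ref{degen.cor} we get a compression $X_0$ of the same dimension as $X$. Since $G\neq1$, the variety $X$ is not a point, so some $0\ne f\in k[X]$ vanishes at $\phi(0)$. The lowest homogeneous part of $f\circ\phi$ has positive degree, and it lies in $k(X_0)$ by Lemma~\ref{degen.lem}(2). Hence $\Gm$ acts non-trivially on $X_0$, and a one-dimensional quotient torus acts faithfully. Lemma~\ref{quotient.lem} gives $\edim G\le\dim X-\dim G-1$.

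(b) Write $G=U\rtimes L$ as in Lemma~\ref{full.lem}. That lemma shows that $\edim L=\edim G$, that $r(L)=0$, and then that $L$ is semi-faithful.

If $L=1$, then $\edim G=0$ and the orbits of the unipotent group $G$ in $X$ are closed. Over $\bar k$ the variety $X$ contains a free orbit as well as the fixed point $\phi(0)$. So $\dim X>\dim G$.

Let $L\ne1$. The field $k(X)^U$ is the function field of the generically free $L$-variety $X^\circ/U$. Since $U$ is unipotent, it is the fraction field of $k[X]^U$. It is therefore generated by a finite dimensional $L$-submodule $M\subset k[X]^U$. The composition $V\to X\to M^*$ is a generically free covariant of $L$ whose image has dimension $\dim X-\dim U$. By (a),
$$
\dim X-\dim G\ge\cdim L>\edim L=\edim G.\qedhere
$$
\end{proof}

\begin{prop}\label{good.prop}
In case {\rm(c)}, either $G$ is semi-faithful, or $r(G)>0$ and $\cdim G=\edim G$.
\end{prop}

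\begin{proof}
Let $X$ be a minimal compression. If $\Aut T_X$ contains $\Gm$, then $r(G)>0$, and $\Gm$ acts non-trivially on $X^\circ$ after we shrink $B$. So $\cdim G=\edim G$ by Lemma~\ref{cone.lem}.

Otherwise $\Aut T_X$ is anisotropic, and it stays so over the infinite field $K:=K_X(t)$. We show that over $K$ it has no unipotent subgroup $N\ne1$, so that $G$ is semi-faithful. Such an $N$ would embed in the adjoint group $H$, which is also anisotropic. We use two facts about semisimple $K$-groups in very good characteristic. First, every nilpotent element of $\Lie H$ has weight $2$ for some cocharacter defined over $K$ \cite{Mc04}. Second, there is an $H$-equivariant $K$-isomorphism $\sigma$ from the unipotent variety onto the nilpotent variety \cite{MT09}.

By the first fact $\Lie H$ has no non-zero nilpotent element over $K$. So $\Lie N=0$, and $N$ is \'etale. The center $C$ of the finite $p$-group $N(K_{\rm sep})$ is non-trivial and Galois stable. For $u,u'\in C$, the element $\sigma(u)$ is fixed by $u'$. It thus lies in the Lie algebra of the centralizer of $u'$, which is also the centralizer of $\sigma(u')$. Hence $\sigma(C)$ consists of commuting nilpotent elements. Its span is non-zero and Galois stable, so it contains a non-zero nilpotent element defined over $K$, a contradiction.
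\end{proof}

\section{Subgroups and products}\label{products.section}

Theorem~\ref{torus.thm} has consequences which involve only essential dimension. For finite groups, results of this kind are in \cite[Theorem~5.3]{BR97}, \cite[\S4]{KLS09} and \cite{Lo10a}. Put
$$
\delta(G):=\edim G+\dim G-r(G).
$$

\begin{prop}\label{delta.prop}
Assume that $\chr k=0$ or that $G$ and $G'$ are semi-faithful. Then $\delta(H)\le\delta(G)$ for every subgroup $H\subset G$, and $\delta(G\times G')\le\delta(G)+\delta(G')$.
\end{prop}

\begin{proof}
Choose minimal affine compressions $X$ and $X'$ for $G$ and $G'$ with faithful actions of split tori of dimensions $r(G)$ and $r(G')$. Apply Lemma~\ref{quotient.lem} to the $H$-variety $X$ and to the $G\times G'$-variety $X\times X'$.
\end{proof}

\begin{cor}\label{product.cor}
Assume that $\chr k=0$ or that $G$ is semi-faithful. Let $A$ be a finite diagonalizable group, and let $a_\ell$ be the largest $a$ with $\mu_\ell^a\subset A$. Then
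$$
\edim(G\times A)=\edim G+\max_\ell\,(r_\ell(G)+a_\ell)-r(G).
$$
In particular, $\edim(G\times\mu_\ell)$ equals $\edim G+1$ if $r_\ell(G)=r(G)$, and $\edim G$ otherwise.
\end{cor}

\begin{proof}
The automorphism groups of $G\times A$-torsors are the groups $\Aut T\times A$. So $r_\ell(G\times A)=r_\ell(G)+a_\ell$, and $G\times A$ is semi-faithful if $G$ is. The group $A$ is semi-faithful and has a generically free module of dimension $\max a_\ell=r(A)$, so $\delta(A)\le0$. The proposition gives $\delta(G)\le\delta(G\times A)\le\delta(G)$, which is the formula.
\end{proof}

\section{Examples among reductive groups}\label{examples.section}

In this section $k=\CC$ and $G\neq 1$ is connected and reductive. The center of $G$ lies in every $\Aut T$. Hence $\cdim G=\edim G$ whenever $Z(G)\neq1$. If $Z(G)=1$, then $G$ is a product of simple adjoint groups $G_i$, and $r(G)>0$ if and only if some $r(G_i)>0$. (For ``only if'', project an element of prime order to a factor and apply Lemma~\ref{versal.lem}(2) to the $G_i$-compression $V^\circ/\prod_{j\ne i}G_j$.) So we consider simple adjoint groups. For the description of their torsors see \cite{KMRT98}.

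\begin{exa}
{\it We have $\cdim G=\edim G$ in types $B_n$ and $G_2$, and in types $C_n$ and $D_n$ if $n$ is not a power of $2$.} In each case every $\Aut T$ contains an element of order $2$. In type $B_n$, split off a non-degenerate plane from the quadratic space, and act by $-1$ on the plane and by $1$ on its complement. In type $G_2$, use the involution fixing a quaternion subalgebra of the octonion algebra.

In types $C_n$ and $D_n$ a torsor gives a central simple algebra of degree $2n$ with an involution of the first kind. Its index is a power of $2$, so it is $M_m(\Delta)$ with $\Delta$ a division algebra and $m\ge3$. The involution is adjoint to a hermitian or skew-hermitian form on $\Delta^m$. Splitting off a subspace of rank $2$ as before gives a non-central isometry of order $2$ and reduced norm $1$.
\end{exa}

\begin{exa}
Let $G=\PGL_n$, $n\ge2$. Torsors over $K$ correspond to central simple algebras $A$ of degree $n$, with automorphism group $A^*/K^*$. Thus $\cdim G=\edim G$ if and only if every such $A$ has a non-central unit $x$ with $x^\ell\in K$ for some prime $\ell$. Split algebras and cyclic algebras have such units. If $n$ is prime and $A$ is a division algebra, then such an $x$ generates a Kummer extension of degree $\ell$, so $\ell=n$ and $A$ is cyclic. Therefore, {\it for a prime $n$, we have $\cdim\PGL_n=\edim\PGL_n$ if and only if all division algebras of degree $n$ over fields containing $\CC$ are cyclic.} This is Albert's cyclicity problem over such fields. The answer is classically positive for $n=2,3$, and for $n=5$ see the recent preprint \cite{BV26}.
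\end{exa}

\begin{prop}
If $G$ is adjoint of type $F_4$, $E_6$, $E_7$ or $E_8$, then $r(G)=0$. Hence, for every prime $\ell$,
$$
\cdim G=\edim(G\times\mu_\ell)=\edim G+1.
$$
\end{prop}

\begin{proof}
Suppose that $\Aut T_V$ has a rational point of prime order. This is an equivariant rational map from $V$ to the conjugacy class $G/H$ of a non-trivial semisimple element. By Lemma~\ref{versal.lem}(1) every $G$-torsor reduces to $H$. Centralizers of semisimple elements in simply connected groups are connected, so $|H/H^0|$ divides $d:=|\pi_1(G)|$. The group $H^0$ lies in a maximal proper connected reductive subgroup $M$ of maximal rank. Thus every $G$-torsor reduces to $M$ over an extension of degree dividing $d$. By \cite{BdS49} the possibilities are as follows, where $T_1$ is a one-dimensional torus:
$$
\begin{array}{c|c|l}
G&d&M\\ \hline
F_4&1&A_1C_3,\ B_4,\ A_2A_2\\
E_6&3&D_5T_1,\ A_1A_5,\ A_2A_2A_2\\
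E_7&2&E_6T_1,\ A_2A_5,\ A_1D_6,\ A_7\\
E_8&1&D_8,\ A_1E_7,\ A_8,\ A_2E_6,\ A_4A_4
\end{array}
$$

Call $q$ a torsion prime of a connected group if some torsor is not split by any extension of degree prime to $q$. These primes are known \cite{Gr58}, \cite[\S2]{Se95}. They are $2,3$ for $F_4$, $E_6$, $E_7$, and $2,3,5$ for $E_8$. In a reductive group, a factor $A_n$ contributes at most the divisors of $n+1$, a factor of type $B$, $C$ or $D$ at most $2$, and the central torus nothing. Every torsion prime of $G$ not dividing $d$ must be a torsion prime of $M$. This leaves only $M=D_5T_1$, $A_1A_5$ in $E_6$ and $M=E_6T_1$, $A_2A_5$ in $E_7$.

Through the projective representation of dimension $27$ of $E_6$, resp.\ $56$ of $E_7$, each $G$-torsor defines a central simple algebra, its Tits algebra. In the four remaining cases $M$ stabilizes a subspace of dimension $1$, $12$, $1$ and $18$, respectively. For a torsor which reduces to $M$, the index of the Tits algebra divides this dimension. So the index divides $36$ for every $G$-torsor. But index $27$ occurs for $E_6$ and index $8$ occurs for $E_7$ \cite{Me96}. This contradiction shows that $r(G)=0$. Now apply Theorem~\ref{main.thm} and Corollary~\ref{product.cor}.
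\end{proof}

\section{Groups which are not semi-faithful}\label{wild.section}

Let $\chr k=p>0$. We show that neither half of Theorem~\ref{main.thm} holds for arbitrary $G$. The first example is a finite group, so the hypothesis of L\"otscher's theorem cannot be dropped either.

\begin{prop}\label{wild1.prop}
Assume that $k\supset\FF_q$, where $q-1$ has a divisor $m$ with $1<m<q-1$; for instance $q=p^4$ and $m=p+1$. Let $G$ be the finite group of automorphisms
$$
g_{a,b,c}\colon(x,y)\mapsto(x+ay+by^m,\,cy),\qquad a,b\in\FF_q,\ c\in\FF_q^*,
$$
of $\Aff^2$. Then $Z(G)=1$ and $r(G)=0$, but $\cdim G=\edim G=2$.
\end{prop}

\begin{proof}
We have $G=\FF_q^2\rtimes\FF_q^*$, where $c$ acts on the two factors by $c^{-1}$ and $c^{-m}$. This action is faithful and has no non-zero fixed vector. So $Z(G)=1$ and $r(G)=0$.

The element $g_{0,1,1}$ of order $p$ commutes with $g_{0,0,c}$ for $c$ of order $m$. In $\PGL_2(\bar k)$ the centralizer of an element of order $p$ has exponent $p$, so $G$ is not a subgroup of $\PGL_2(\bar k)$. By L\"uroth's theorem, $\edim G\ge2$.

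Let $g_{a,b,c}$ act linearly on $V:=k^4$ by
$$
(u_1,u_2,v_1,v_2)\mapsto(u_1+av_1,\ u_2+bv_2,\ cv_1,\ c^mv_2),
$$
and consider the polynomials
$$
y:=v_1v_2^{q-1},\qquad x:=u_1\,\frac{y}{v_1}+u_2\,\frac{y^m}{v_2}.
$$
Both $y/v_1$ and $y^m/v_2$ are invariant polynomials. Hence $(x,y)\colon V\to\Aff^2$ is a dominant equivariant morphism. Composing it with a closed equivariant embedding of $\Aff^2$ in a $G$-module gives $\cdim G\le2$.
\end{proof}

For the other direction let $k$ be imperfect and $b\in k\setminus k^p$. Fix a prime $\ell\ne p$ and a power $q>1$ of $p$ with $q\equiv1\bmod\ell$. Let $U$ be the kernel of the smooth surjective homomorphism
$$
\Phi\colon\Ga^{\ell+1}\to\Ga,\qquad\Phi(x_0,\dots,x_\ell):=\sum_{i=0}^\ell b^ix_i^q-x_1.
$$
Then $H^1(K,U)=K/\Phi(K^{\ell+1})$ for every field $K\supset k$.

\begin{prop}\label{wild2.prop}
The smooth commutative group $G:=U\times\mu_\ell$ has $r(G)=1$, but $\edim G=1$ and $\cdim G=2$.
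\end{prop}

\begin{proof}
Since $G$ is commutative, $\Aut T=G_K$ for all $T$, and so $r(G)=1$. A generically free covariant of $G$ is also one of $U$, so $\cdim G\ge\cdim U$. By Lemma~\ref{cone.lem} it suffices to prove the following two claims.

\smallskip\noindent
{\bf Claim 1:} $\edim G\le1$.
\par\smallskip
A $G$-torsor over $K$ is the class of a pair $(a,t)$ in $K/\Phi(K^{\ell+1})\times K^*/K^{*\ell}$. Put $c:=a/(\ell t)$ and $x_i:=\binom{\ell}{i}tc^i$. Then $x_1=a$, and
$$
s:=a+\Phi(x)=t^q(1+bc^q)^\ell.
$$
If $s\ne0$, then $(a,t)$ is equivalent to $(s,s)$, because $q\equiv1\bmod\ell$. If $s=0$, it is equivalent to $(0,t)$. In both cases one parameter suffices.

\smallskip\noindent
{\bf Claim 2:} $\cdim U\ge2$.
\par\smallskip
The elements $1,b,\dots,b^\ell$ are linearly independent over $k^q$, since $\ell<q$. So for $x\in k(t)^{\ell+1}$, the function $\Phi(x)$ is either regular at infinity or has a pole there of order divisible by $q$. Hence $t$ defines a non-trivial $U$-torsor over $k(t)$. It follows that the torsor $T_V$ of a generically free $U$-module $V$ is not defined over $k$: otherwise all torsors over $k(t)$ would be isomorphic, by Lemma~\ref{versal.lem}(1).

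Now suppose that $\phi\colon V\to W$ is a generically free covariant of $U$ such that $X:=\overline{\phi(V)}$ has dimension at most $\dim U+1$. Put $K:=K_V$. The torsor $T_V$ descends to $K_X\subset K$, so $K_X$ has transcendence degree exactly one. As $U$ is unipotent, $K_X$ is the fraction field of $k[X]^U\subset k[V]$. A subfield of $k(V)$ of transcendence degree one over $k$ which contains a non-constant polynomial is generated by a polynomial \cite[\S1.2]{Sc00}. Thus $K_X=k(s)$ with $s\in k[V]^U$, and we may assume that $s(0)=0$.

Let $g(s)\in k(s)$ represent $T_X$ and let $a\in K$ represent $T_V$. The homogeneous parts of $s$ are invariant, so $\sigma:=s(tv)$ is a non-zero element of $tK[t]$. The dominant equivariant morphism $V\times\Aff^1\to X$, $(v,t)\mapsto\phi(tv)$, shows that
$$
a-g(\sigma)\in\Phi(K(t)^{\ell+1}).
$$
Write $K(t)=tK[t]\oplus K\oplus\mathfrak m$, where $\mathfrak m$ consists of the functions vanishing at infinity, and let $\pi$ be the projection onto $K$. Each summand is stable under $q$-th powers, so $\pi$ commutes with $\Phi$. The substitution $t\mapsto\sigma$ also preserves each summand, so $\pi(g(\sigma))=\pi(g(t))\in k$. Applying $\pi$, we find that $a$ is congruent to an element of $k$ modulo $\Phi(K^{\ell+1})$. So $T_V$ is defined over $k$, a contradiction.
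\end{proof}

\begin{rem}
Two questions in characteristic $p$ are left open. We do not know whether the failure in Proposition~\ref{wild2.prop} can occur for a finite constant group, or whether Theorem~\ref{main.thm} holds for all connected reductive groups when $p$ is not very good.
\end{rem}

\end{document}
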